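\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\na{\nabla}
\def\la{\lambda}
\def\ep{\epsilon}
\def\te{\vartheta}
\def\De{\Delta}
\def\yb{\bar y}
\def\cR{\mathcal R}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Exact beta functions and finite models\\ in polynomial quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power counting shows that the polynomial models of quantum gravity (QG)
with $2N+4$ derivatives, $N\ge1$, have one-loop exact beta functions for
the four-derivative couplings. Explicit results have been available for
$N=1$. We derive the beta functions of the $C^2$, $E_4$ and $R^2$ terms
for all $N$, with arbitrary coefficients of the three leading structures
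$C\Box^NC$, $R\Box^NR$ and $\mathrm{GB}_N$. For $N\ge2$ they are
quadratic polynomials in $N$. The calculation is analytic. It uses the
fact that locally symmetric spaces are exact solutions, on which the
one-loop operator splits into matrices of size at most three. At $N=1$
the formulas reproduce two independent published results. As an
application, we prove that for each $N\ge3$ there is an action, at most
quadratic in curvature, whose only divergence in any loop order is the
topological term. With three quartic terms added, we find completely
finite models with explicit rational coefficients.
\end{abstract}

\section*{Keywords}
\noindent
Quantum gravity; higher derivatives; superrenormalizability; one-loop
divergences; renormalization group; symmetric spaces; finite theories.

\section{Introduction}

The perturbative models of quantum gravity (QG) are classified by power
counting, as reviewed by Shapiro \cite{review}. General relativity is
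non-renormalizable, the fourth-derivative theory is renormalizable
\cite{Stelle}, and the polynomial models of Asorey, L\'opez and Shapiro
\cite{ALS}, with $2N+4\ge6$ derivatives, are superrenormalizable. In the
last class the counterterms depend neither on the gauge nor on the
parametrization of the metric. For $N\ge3$ all of them arise at one loop.
Thus a single calculation would give the exact renormalization group of
an infinite family of gravitational theories. Power counting, however,
says nothing about the coefficients.

The known coefficients are the following. The one-loop divergences of the
cosmological and Einstein-Hilbert types were found for general $N$ in
\cite{ALS} and \cite{MRS}. The four-derivative divergences are much more
difficult and were obtained for $N=1$. Anselmi \cite{Anselmi} calculated
the $R_{\mu\nu}^2$ and $R^2$ counterterms of the general six-derivative
theory. Rachwa\l, Modesto, Pinzul and Shapiro \cite{RMPS} found all three
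counterterms, including the topological one, in the minimal
six-derivative model. We do not know of a corresponding result for the
polynomial models with $N\ge2$.

This gap also affects the search for finite theories. Modesto and
Rachwa\l\ \cite{MR} showed that the divergences can be cancelled by
``killer'' terms of higher order in curvature. The values of the killer
couplings are fixed by the beta functions of the theory without them.
Finiteness in six-derivative gravity \cite{Anselmi,Rachwal} relies on
cubic terms, and its conditions involve two- and three-loop coefficients.

In the present work we establish three statements.

\textit{i)} For every $N\ge1$, and for the general leading part of the
action quadratic in curvature, the four-derivative divergences are given
by Eqs.~(\ref{bC})--(\ref{bN1}). In the minimal model
$\te_C\,C\Box^NC+\te_R\,R\Box^NR$ with $N\ge2$, the coefficients defined
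in (\ref{Gdiv}) are
\begin{equation}
b_C=-\frac{21}{8}N^2-\frac{257}{60}N+\frac{119}{60}-\frac{\te_C}{18\,\te_R},
\qquad
b_E=-\frac{603N+784}{180},
\qquad
b_R=\frac{9-2N}{36}.
\label{minimal}
\end{equation}

\textit{ii)} For every $N\ge3$, all divergences except the topological one
can be cancelled without any terms of third or higher order in curvature.

\textit{iii)} For every $N\ge3$, three quartic terms with the explicit
couplings (\ref{alphas}) make the theory finite, including the
topological term.

Several elements of the method are borrowed. Reading off divergences from
special backgrounds is an old device \cite{CD,FT}, applied to products of
spheres in higher-derivative gravity by Pang \cite{Pang}. The commutation
properties of the Lichnerowicz operator come from \cite{Lich,SW}, and
Eq.~(\ref{lemma}) is an elementary case of the relation between
$\zeta(0)$ and the residue of a logarithm \cite{Scott}. A beta function
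quadratic in the number of Laplacians is known in Yang-Mills theory
\cite{AFR}.

The paper is organized as follows. Sec.~\ref{s2} defines the models and
states the general results which we use. In Sec.~\ref{s3} the problem is
reduced to finite determinants, and Sec.~\ref{s4} evaluates them on three
backgrounds. The beta functions and their tests are given in
Sec.~\ref{s5}, and the finite models in Sec.~\ref{s6}. Sec.~\ref{s7}
contains the conclusions.

We work in Euclidean signature, with $\De=-\Box$ and $R>0$ on a sphere.
The traceless Ricci tensor is $\bar R_{\mu\nu}$, its square is $\bar R^2$,
and the Gauss-Bonnet integrand is $E_4=C^2-2\bar R^2+\frac16R^2$. We write
$\int_x=\int d^4x\sqrt g$, and omit $\Box R$ and power-like divergences.

\section{Polynomial models of QG. Power counting and divergences}
\label{s2}

Consider the action \cite{ALS,review}
\begin{align}
S&=\int_x\big\{\te_C\,C_{\mu\nu\alpha\beta}\De^NC^{\mu\nu\alpha\beta}
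+\te_R\,R\De^NR+\te_{GB}\,\mathrm{GB}_N\big\}+S_{low},
\label{action}\\
\mathrm{GB}_N&=R_{\mu\nu\alpha\beta}\De^NR^{\mu\nu\alpha\beta}
-4R_{\mu\nu}\De^NR^{\mu\nu}+R\De^NR .
\nonumber
\end{align}
Here $N\ge1$, $\te_C\te_R\ne0$, and $S_{low}$ is any local covariant
action with fewer than $2N+4$ derivatives. The term $\mathrm{GB}_N$ does
not enter the flat-space propagator, but it does enter the vertices. It is
useful to define
\begin{equation}
x=\frac{\te_C}{\te_R},\qquad y=\frac{\te_{GB}}{\te_C},\qquad
z=\frac{xy}{6},\qquad \yb=1+y .
\end{equation}
These ratios are the same if the action is written with $\Box^N$.

We rely on the following known results \cite{ALS,LS,review}.

1. In the background field method the counterterms are local and
covariant. For $N\ge1$ they are independent of the gauge fixing and of
the parametrization.

2. A logarithmic divergence at $L$ loops has at most $4+2N(1-L)$
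derivatives. Each vertex with $2N+4-2j$ derivatives lowers this number by
$2j$.

Consequently, the four-derivative divergences appear only at one loop and
do not depend on $S_{low}$. With a cutoff $\Lambda$, they have the form
\begin{equation}
\Gamma_{div}=-\frac{\ln(\Lambda^2/\mu^2)}{2(4\pi)^2}\int_x b,
\qquad b=b_C\,C^2+b_E\,E_4+b_R\,R^2 .
\label{Gdiv}
\end{equation}
In this normalization a conformal scalar has $b_C=1/120$. Until
Sec.~\ref{s6} we set $S_{low}=0$ and $\te_C=1$. The coefficients in
(\ref{Gdiv}) are rational in $x$ and $y$, since the propagators and
vertices are. Hence it suffices to calculate them for $x>0$, when the
principal symbol is positive.

Three backgrounds, with spheres of unit radius, separate the three
coefficients:
\begin{equation}
\begin{array}{l|ccc}
 & C^2 & E_4 & R^2\\ \hline
\mathrm{I}:\ S^4 & 0 & 24 & 144\\
\mathrm{II}:\ S^3\times S^1 & 0&0&36\\
\mathrm{III}:\ S^2\times T^2 & 4/3&0&4
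\end{array}
\label{table}
\end{equation}

\section{Bilinear form on locally symmetric backgrounds}
\label{s3}

\subsection{Expansion of the action}

Let $\cR$ denote the components of the Riemann tensor in an orthonormal
frame. On algebraic curvature tensors $\rho$, define the quadratic form
\begin{equation}
(\rho,\rho)=C^2(\rho)+x^{-1}R^2(\rho)+y\,E_4(\rho).
\end{equation}
Since $\De=\na^*\na$, the action is
\begin{equation}
S=\int_x(\cR,\De^N\cR)=\int_x\big(\na\cR,(\na\na^*)^{N-1}\na\cR\big).
\end{equation}
This is quadratic in $\na\cR$. Therefore each metric with $\na\cR=0$ is a
solution, and the bilinear part $Q(h)$ of the action on such a background
requires only the \textit{first} variation
\[
\delta(\na_\mu\cR)=\na_\mu\rho+\omega_\mu\!\cdot\!\cR .
\]
Here $\rho=\delta\cR$, and $\omega_\mu$ is the variation of the spin
connection under $g_{\mu\nu}\to g_{\mu\nu}+h_{\mu\nu}$.

A rotation of the perturbed frame shifts $\omega_\mu$ by a covariant
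gradient. We use it to impose
\begin{equation}
\na^\mu\omega_\mu=0 .
\label{frame}
\end{equation}
This is possible because a divergence is orthogonal to the kernel of
$\De$. Then $\na^*\delta(\na\cR)=\De\rho$, and we obtain
\begin{equation}
Q(h)=\int_x(\rho,\De^N\rho)
+\delta_{N1}\int_x(\omega_\mu\!\cdot\!\cR,\ \omega^\mu\!\cdot\!\cR).
\label{Q}
\end{equation}

Next, introduce the Lichnerowicz operator $\De_L=\De+q$, where $q$ is the
standard Weitzenb\"ock curvature term. On a locally symmetric space
$\De_L$ commutes with $\na$ and with all covariantly constant maps between
tensor bundles \cite{Lich,SW}. Thus $\De_Lh=\la h$ implies
$\De_L\rho=\la\rho$. On a component of $\rho$ with a definite eigenvalue
of $q$,
\begin{equation}
\De^N=\la^Nw_q,\qquad w_q=(1-q\ep)^N,\qquad \ep=1/\la .
\end{equation}
All the dependence on $N$ in the first term of (\ref{Q}) is contained in
these numerical factors.

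To leading order at large $\la$, with
$h_{\mu\nu}=h^{TT}_{\mu\nu}+2\varphi g_{\mu\nu}+2\na_{(\mu}\xi_{\nu)}$,
\begin{equation}
Q\simeq\la^{N+2}\Big\{\frac12|h^{TT}|^2+\frac{36}{x}\,\varphi^2\Big\}.
\label{Qflat}
\end{equation}

\subsection{Gauge fixing and reduction to finite determinants}

Let $\hat G\xi=2\na_{(\mu}\xi_{\nu)}$ be the gauge generator. We choose the
gauge condition $\hat G^*h$ and the weight operator
$\hat Y=\De_L^{N+1}$. Then
\begin{equation}
\Gamma^{(1)}=\tfrac12\Tr\ln\hat H-\Tr\ln\hat M-\tfrac12\Tr\ln\hat Y,
\qquad \hat H=\hat Q+\hat G\hat Y\hat G^*,\qquad \hat M=\hat G^*\hat G .
\label{G1}
\end{equation}
The three operators are elliptic and commute with $\De_L$.

For an operator $\hat A$ of order $2m$, the logarithmic divergence of
$\Tr\ln\hat A$ is $-B[\hat A]\ln\Lambda^2$, where
$B[\hat A]=m\,\zeta_A(0)$. Here each of the finitely many non-positive
eigenvalues is counted as $1$. Write $\hat A=\De_L^m\hat A_0$, where
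$\hat A_0$ has order zero and commutes with $\De_L$. Then
\[
\zeta_A(s)=\Tr\De_L^{-ms}-s\Tr\big(\De_L^{-ms}\ln\hat A_0\big)+s^2(\dots).
\]
The last trace has at most a simple pole at $s=0$, as does the trace of
any such holomorphic family of classical pseudodifferential operators
\cite{Seeley,Scott}. Hence
\begin{equation}
B[\hat A]=m\,B[\De_L]-\Res_{s=0}\Tr\big(\De_L^{-s}\ln\hat A_0\big).
\label{lemma}
\end{equation}

Each eigenspace of $\De_L$ splits by symmetry into small blocks. The
background is on shell, so $\hat Q\hat G=0$. In each block, therefore,
$\det\hat H=\det(\hat Q|_{\ker\hat G^*})\det\hat Y\det\hat M$. Applying
(\ref{lemma}) to (\ref{G1}), we get
\begin{equation}
b=(N+2)\,b_T-(N+3)\,b_V-r,
\qquad
\Res_{s=0}\sum_{\rm blocks}\la^{-s}\ln f=\frac{\rm Vol}{(4\pi)^2}\,r .
\label{master}
\end{equation}
Here $b_T$ and $b_V$ are the Schwinger-DeWitt coefficients of $\De_L$ on
symmetric tensors and on vectors, and
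\begin{equation}
f=\frac{\det\big(\la^{-N-2}\hat Q|_{\ker\hat G^*}\big)}{\det(\hat M/\la)}
=\frac{\la^{n_\xi}}{\cJ^2}\,\det\big[\la^{-N-2}Q(e_i,e_j)\big].
\label{f}
\end{equation}
In the second form, $n_\xi$ is the number of gauge modes in the block and
the $e_i$ span any complement to them. The Jacobian $\cJ$ is the volume
spanned by the $e_i$ and the $\hat G\xi_\alpha$, for orthonormal
$\xi_\alpha$.

For each family of modes used below, $\sum\la^{-s}$ is regular at $s=0$.
So constant factors in $f$ can be dropped, and we write
\begin{equation}
\ln f=f_1\,\ep+f_2\,\ep^2+O(\ep^3).
\end{equation}

The coefficients $b_T$ and $b_V$ follow from the standard expression
\[
\tr\Big\{\frac1{180}\big(R^2_{\mu\nu\alpha\beta}-R_{\mu\nu}^2\big)
+\frac12\Big(\frac R6-q\Big)^2+\frac1{12}[\na_\mu,\na_\nu]^2\Big\}.
\]
On vectors, the traces of $q$, $q^2$ and $[\na_\mu,\na_\nu]^2$ are $R$,
$R_{\mu\nu}^2$ and $-R^2_{\mu\nu\alpha\beta}$. On symmetric tensors they
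are $6R$, $3R^2_{\mu\nu\alpha\beta}+10R_{\mu\nu}^2+R^2$ and
$-6R^2_{\mu\nu\alpha\beta}$. This gives
\begin{equation}
b_T=\frac{55}{12}C^2-\frac{127}{36}E_4+\frac{59}{36}R^2,
\qquad
b_V=\frac7{60}C^2-\frac8{45}E_4+\frac1{36}R^2 .
\label{bTV}
\end{equation}

\subsection{The additional term in the six-derivative case}

The last term of (\ref{Q}) is already of second order in the background
curvature. Its contribution to $r$ is its trace with the inverse of
(\ref{Qflat}), averaged over the directions of momentum.

To this accuracy
$\omega_{\mu\alpha\beta}=\frac12(\partial_\beta h_{\alpha\mu}-\partial_\alpha h_{\beta\mu})$,
which satisfies (\ref{frame}) for both types of modes. The sum
$\sum_{\mu,\,\alpha<\beta}\omega^2_{\mu\alpha\beta}$ equals $\la|h|^2/4$
for each of the five tensor modes and $3\la\varphi^2$ for the scalar mode.
Averaging distributes it equally over the six generators of $so(4)$. The
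Casimir operator equals $12$ on $C_{\mu\nu\alpha\beta}$ and $8$ on
$\bar R_{\mu\nu}$. Thus
\begin{equation}
\delta r=\frac16\big(12\yb\,C^2-16y\bar R^2\big)\Big(\frac52+\frac x{12}\Big)
=\Big(5+\frac x6\Big)\Big(\yb\,C^2-\frac43\,y\bar R^2\Big).
\label{dr}
\end{equation}
In the next section $Q$ stands for the first term of (\ref{Q}).

\section{Spectral sums on the three backgrounds}
\label{s4}

Below, squares of tensors denote integrated norms, for harmonics
normalized to one.

\subsection{The sphere $S^4$}

Frame rotations do not change $\rho$ on this background. The values of $q$
are $12$, $8$ and $0$ on $\delta C$, $\delta\bar R$ and $\delta R$. For a
transverse traceless mode, $\delta R=0$ and
\[
|\delta C|^2=\tfrac12(\la-4)(\la-6),\qquad
|\delta\bar R|^2=\tfrac14(\la-6)^2 .
\]
The first formula is the known factorization of the Weyl operator (see,
e.g., \cite{Tseytlin}).

For $h_{\mu\nu}=2\varphi g_{\mu\nu}$ we have $\delta C=0$,
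$\delta R=6(\la-4)\varphi$, $|\delta\bar R|^2=3\la(\la-4)\varphi^2$ and
$\cJ^2\propto\la-4$. Transverse vectors give pure gauge modes with
$\cJ^2\propto\la-6$. Labelling the blocks by spin, we find from (\ref{f})
\begin{align}
f^{(2)}&=(1-6\ep)\big[\yb(1-4\ep)w_{12}-y(1-6\ep)w_8\big],
\nonumber\\
f^{(1)}&=(1-6\ep)^{-1},\qquad\qquad
f^{(0)}=(1+z)(1-4\ep)-z\,w_8 .
\end{align}
The expansions of the logarithms are
\[
\begin{array}{c|l|l}
j& f_1 & f_2\\ \hline
2& -10-12N-y(4N-2) & -26-72N-y(40N-10)-2y\yb(2N-1)^2\\
1& 6 & 18\\
0& -4+z(8N-4) & -8+z(32N-8)-8z(1+z)(2N-1)^2
\end{array}
\]

The eigenvalues for spin $j$ are $\la=l(l+3)+j(j+1)$, with multiplicities
\[
\tfrac16(2j+1)(2l+3)\big[\la+2-2j(j+1)\big].
\]
Since $d\la=(2l+3)\,dl$ and ${\rm Vol}/(4\pi)^2=1/6$, spin $j$ contributes
$(2j+1)\{f_2+[2-2j(j+1)]f_1\}$ to $r$. The finitely many exceptional low
modes do not affect the residue. The total is
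\begin{equation}
r_{\rm I}=240N+372-50y-10y\yb(2N-1)^2+16z(3N-1)-8z(1+z)(2N-1)^2 .
\label{rI}
\end{equation}

\subsection{The space $S^3\times S^1$}

On both product backgrounds we write $\la=u+v$, where $u$ is the
Lichnerowicz eigenvalue on the sphere and $v$ is the square of the flat
momentum $k$. We also set
\[
t=u/\la,\qquad \tau=v/\la=1-t .
\]

On $S^3$, the modes of helicity $\pm j$ have $u=n^2-1+j^2$ and
multiplicity $n^2-j^2$ for each sign. The sums over $n$ and $k$ can be
replaced by integrals. Indeed, the Euler-Maclaurin boundary terms and the
exceptional low values of $n$ give one-dimensional integrals of even
powers of $k$ times $|k|^{-2s}$, which have no pole at $s=0$. The measure
is
\[
(n^2-j^2)\,dn=\frac12\sqrt u\,\Big[1+\frac{1-3j^2}{2u}+\dots\Big]du .
\]
Hence each helicity contributes to $r$ the amount
\begin{equation}
\langle f_2\rangle+\frac{1-3j^2}{2}\,\Big\langle\frac{f_1}{t}\Big\rangle,
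\qquad
\langle t^{-1}\rangle=2,\quad\langle t\rangle=\frac34,\quad
\langle t^2\rangle=\frac58,
\label{ruleII}
\end{equation}
where the brackets denote the average over directions in four dimensions.

Let $0$ label the circle and let $i,j,\dots$ be tensor indices on $S^3$.
Decompose $\rho$ into $\cE_{ij}=\rho_{0i0j}$,
$P_{ij}=\frac14\varepsilon_{ikl}\varepsilon_{jmn}\rho_{klmn}$, the
symmetric part $M_{ij}$ of $\frac12\varepsilon_{ikl}\rho_{klj0}$, and the
mixed Ricci component $X_i$. With TF denoting the traceless part,
\begin{equation}
C^2=2\big|(\cE+P)^{TF}\big|^2+8M^2,\qquad
E_4=8\,\cE\!\cdot\!P+8M^2-4X^2,\qquad R=2\tr(\cE+P).
\end{equation}
Here $q=0,2,6$ on scalars, vectors and traceless tensors of $S^3$.

Put $h_{00}=2\Phi$ and $K_{ij}=\frac12\dot h_{ij}-\na_{(i}h_{j)0}$, where
the dot is $\partial_0$. Let $\theta_i$ be the rotation away from the
frame adapted to the spheres. The mixed components of the connection are
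$\omega_{ji0}=-K_{ij}-\na_j\theta_i$ and
$\omega_{0i0}=\na_i\Phi-\dot\theta_i$. The Gauss-Codazzi equations and the
condition (\ref{frame}) give
\begin{align}
&\cE_{ij}=-\dot K_{ij}-\na_i\na_j\Phi,\qquad P=-\delta\,{}^{(3)}G,\qquad
M=\pm({\rm curl}\,K)^{sym},
\nonumber\\
&X_i=\na^jK_{ij}-\na_iK^j_{\,j}+2\theta_i,\qquad
(\la-2)\,\theta_i=\na^jK_{ij}-\na_i\dot\Phi ,
\end{align}
where ${}^{(3)}G$ is the Einstein tensor of the slice, with mixed indices.

\textit{Helicity $\pm2$.} Here $P=-\frac12(u-4)h$, $\cE=\frac12vh$,
$M^2=\frac14v(u-3)$ and $X=0$. Hence
\begin{align}
f&=w_6\big[(1-4\ep)^2+4\yb\tau\ep\big],
\nonumber\\
f_1&=-6N-8+4\yb\tau,\qquad f_2=-18N-16+32\yb\tau-8\yb^2\tau^2 .
\end{align}
The two signs together contribute
\begin{equation}
r^{(2)}=96N+114-32y-2y^2 .
\end{equation}

\textit{Helicity $\pm1$.} We take $h_{ij}=0$ and a transverse $h_{0i}$, so
that $\cJ^2\propto u-4$. Then $P=0$, $\cE^2=\frac12v(u-4)$,
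$M^2=\frac18u(u-4)$ and $X_i=\frac{\la(u-4)}{2(\la-2)}h_{0i}$. Hence
\begin{align}
f&=(1+yt)\,w_6-y\,(t-4\ep)(1-2\ep)^{-2}w_2,
\nonumber\\
f_1&=-6N-4y\big[(N+1)t-1\big],
\\
f_2&=-18N-y\big[(8N^2+32N+12)t-16(N+1)\big]-8y^2\big[(N+1)t-1\big]^2 .
\nonumber
\end{align}
The two signs together contribute
\begin{equation}
r^{(1)}=-12N-y(12N^2+8N-6)-y^2(10N^2-4N+2).
\end{equation}

\textit{Helicity $0$.} We take $h_{0i}=0$ and $h_{ij}=2\psi g_{ij}$, so
that $\cJ^2\propto u(u-3)$. Let $D_{ij}=(\na_i\na_j)^{TF}$, which has
squared norm $\frac23u(u-3)$ on a scalar harmonic. Then $M=0$ and
\begin{align*}
&P^{TF}=D\psi,\qquad \cE^{TF}=-D\Phi,\qquad \tr P=2(u-3)\psi,\qquad
\tr\cE=3v\psi+u\Phi,\\
&X_i=-2\na_i\partial_0\Big(\psi-\frac{\chi}{\la-2}\Big),
\qquad\mbox{where}\quad\chi=\psi-\Phi .
\end{align*}
With $\nu=1-2\ep$ and $\tilde t=t-3\ep$, the bilinear form becomes
\begin{align}
\frac{Q}{\la^{N+2}}={}&\frac43\,t\tilde t\,w_6\chi^2+\frac4x(3\nu\psi-t\chi)^2
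\nonumber\\
&+16y\Big[\tilde t\tau\psi^2+\frac13t\tilde t(1-w_6)\psi(\psi-\chi)
-t\tau w_2\Big(\psi-\frac{\ep\chi}{\nu}\Big)^2\Big].
\end{align}
After the shift $\psi=\eta+t\chi/(3\nu)$, the mixed term is
$-\frac{32}3Ny\,t\tilde t\,[\ep+O(\ep^2)]\,\eta\chi$. Therefore
\begin{equation}
f=\nu^2w_6\Big[(1+p_1)(1+p_2)-\frac{32}9N^2yz\,t^2\ep^2+O(\ep^3)\Big],
\end{equation}
where the diagonal elements are given by
\begin{align*}
p_1&=\frac{8z}{3\nu^2}\Big[-3\tau\ep+\frac13t\tilde t(1-w_6)+t\tau(1-w_2)\Big]\\
&=\frac{8z}3\Big\{(2Nt-3\tau)\ep+\big[2Nt-12\tau-2N(N-1)t(1+2t)\big]\ep^2+\dots\Big\},\\
p_2&=\frac{4y}{9\nu^2w_6}\Big[9\tau\ep+t(t-3\nu)(1-w_6)+3\tau\tilde t(1-w_2)\Big]\\
&=\frac{4y}3\Big\{(3\tau-4Nt)\ep
+4\big[3(N+1)\tau-N(N+1)t(t+2)+Nt(2t-3)\big]\ep^2+\dots\Big\}.
\end{align*}
The rule (\ref{ruleII}) yields
\begin{align}
r^{(0)}={}&-24N-8-\frac y3(34N^2+46N-18)-\frac{y^2}9(80N^2-24N+9)
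\nonumber\\
&-\frac{4z}3(8N^2-13N+9)-\frac{4z^2}9(20N^2-12N+9)-\frac{20}9N^2yz .
\end{align}

Adding the three contributions, we obtain
\begin{align}
r_{\rm II}={}&60N+106-\frac{10y}3(7N^2+7N+6)-\frac{5y^2}9(34N^2-12N+9)
\nonumber\\
&-\frac{4z}3(8N^2-13N+9)-\frac{4z^2}9(20N^2-12N+9)-\frac{20}9N^2yz .
\label{rII}
\end{align}

\subsection{The space $S^2\times T^2$}

Now $u=l(l+1)$. The flat momentum is two-dimensional, so the low values of
$l$ do contribute to the pole. The Euler-Maclaurin formula reads
\[
\sum_{l\ge l_0}(2l+1)F(u)=\int_0^\infty F\,du+\Big(\frac13-l_0^2\Big)F(0)+\dots
\]
The omitted terms contain derivatives of $F$ and give convergent integrals
over $v$. Also, $du\,dv=\la\,d\la\,dt$. Thus, a family of blocks which has
its generic form for $l\ge l_0$ contributes
\begin{equation}
\int_0^1f_2\,dt+\Big(\frac13-l_0^2\Big)f_1\big|_{t=0}
+\sum_{l<l_0}(2l+1)f_1^{[l]},
\label{ruleIII}
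\end{equation}
where $f^{[l]}$ are the exceptional blocks.

Let $a,b,c$ refer to the sphere and $i,j,k$ to the torus. The components
$\kappa_1=\rho_{1212}$ and $\kappa_2=\rho_{3434}$ are the variations of
the Gauss curvatures of the two families of leaves. Furthermore,
\begin{align}
\rho_{aibj}&=\tfrac12\big(\na_i\na_bh_{aj}+\na_a\na_jh_{bi}
-\na_a\na_bh_{ij}-\na_i\na_jh_{ab}\big)
\nonumber\\
&=\tfrac14T\,g_{ab}g_{ij}+A_{ab}\,g_{ij}+g_{ab}B_{ij}+F_{ab,ij}
+\sigma\,\varepsilon_{ab}\varepsilon_{ij},
\end{align}
with $A$, $B$ and $F$ symmetric and traceless in each pair of indices.

To describe the remaining components, define
$K_{abi}=\frac12\na_ih_{ab}-\na_{(a}h_{b)i}$ and
$K'_{ija}=\frac12\na_ah_{ij}-\na_{(i}h_{j)a}$. Let $\theta_{ai}$ be the
rotation away from the frame adapted to the spheres. Then
$\omega_{bai}=-K_{abi}-\na_b\theta_{ai}$ and
$\omega_{jai}=K'_{ija}+\na_j(h_{ai}-\theta_{ai})$. The Codazzi equations
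and the condition (\ref{frame}) give
\begin{align}
X_{bi}&\equiv g^{ac}\rho_{abci}=\na^aK_{abi}-\na_bK^a{}_{ai}+\theta_{bi},
\nonumber\\
X'_{bi}&\equiv g^{jk}\rho_{jbki}=\na^jK'_{ijb}-\na_iK'^{\,j}{}_{jb},
\\
(\la-1)\,\theta_{ai}&=\na^bK_{abi}-\na^jK'_{ija}+v\,h_{ai}.
\nonumber
\end{align}
In these variables
\begin{align}
C^2&=\tfrac13(2\kappa_1+2\kappa_2-T)^2+48\sigma^2+4(X-X')^2+4F^2,
\qquad R=2(\kappa_1+\kappa_2+T),
\nonumber\\
E_4&=8\kappa_1\kappa_2+T^2+48\sigma^2-8A^2-8B^2-16X\!\cdot\!X'+4F^2 .
\end{align}
Here $q=4$ on $A$ and $F$, $q=1$ on $X$ and $X'$, and $q=0$ on the rest.

The blocks are labelled by their parities on the sphere and on the torus.
A gradient vector harmonic is even, and its dual is odd. For either of
them on $S^2$, the traceless symmetric part of the derivative has squared
norm $(u-2)/2$, and the remainder has squared norm $u/2$. On the torus
both numbers are $v/2$. We use the gauge freedom to remove the traceless
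parts of $h_{ab}$ and $h_{ij}$. Each component removed brings a factor
$u-2$ or $v$, respectively, to $\cJ^2$. Below, $t'=t-2\ep$.

In three of the four sectors only one component of $h_{ai}$ survives. We
normalize it to one and give $X$ and $X'$ as multiples of it.

\textit{Sector $(-,-)$.} There are no gauge modes. The nonzero components
are
\[
\sigma^2=\frac{uv}{16},\qquad F^2=\frac{(u-2)v}4,\qquad
X=\frac12\Big(u-\frac\la{\la-1}\Big),\qquad X'=\frac v2 .
\]
They give
\begin{align*}
f&=w_1\frac{(1-2\ep)^2}{(1-\ep)^2}
+\yb\tau\Big[3t+w_4t'-4w_1\Big(t-\frac\ep{1-\ep}\Big)\Big],\\
f_1&=2\yb\tau-N-2,\qquad
f_2=-\frac{N+6}2+\yb\tau\big[6N(N-1)t+6N+8\big]-2\yb^2\tau^2 .
\end{align*}
Here $l_0=1$ and there is no block with $l=0$. Thus
\begin{equation}
r_{--}=N^2+\frac{13}6N+\frac13+y\Big(N^2+2N+\frac43\Big)-\frac23y^2 .
\end{equation}

\textit{Sector $(-,+)$.} We have $\cJ^2\propto u-2$ and
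\[
A^2=\frac{(u-2)v}8,\qquad F^2=\frac{(u-2)v}4,\qquad
X=\frac{\la(u-2)}{2(\la-1)},\qquad X'=0 .
\]
The dependence on $y$ cancels. With $N'=3N+2$,
\begin{align*}
f&=\frac{w_1t'}{(1-\ep)^2}+w_4\tau,\qquad f_1=N't-4N-2,\\
f_2&=-8N-2N'+\frac t2\big(N'^2+15N+2\big)-\frac12(N't-2)^2 .
\end{align*}
Here $l_0=2$. The block with $l=1$ is pure gauge, with $f^{[1]}=\la/v$ and
$f_1^{[1]}=2$. There is no block with $l=0$. Thus
\begin{equation}
r_{-+}=\frac34N^2+\frac{101}{12}N+\frac{61}6 .
\end{equation}

\textit{Sector $(+,-)$.} We have $\cJ^2\propto v$ and
\[
B^2=\frac{uv}8,\qquad F^2=\frac{(u-2)v}4,\qquad
X=-\frac v{2(\la-1)},\qquad X'=\frac v2 .
\]
They give
\begin{align*}
f&=\frac{w_1\tau}{(1-\ep)^2}+\yb\,w_4t'-yt+\frac{4y\,w_1\tau\ep}{1-\ep},
\qquad f_1=(2y-N)\tau-2\yb(2N+1)t,\\
f_2&=\tfrac12(N-2)(N-3)\tau+8\yb N\big[(N-1)t+1\big]-4y(N-1)\tau-\tfrac12f_1^2 .
\end{align*}
Here $l_0=1$, and the block with $l=0$ is pure gauge, with $f^{[0]}=1$.
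Thus
\begin{equation}
r_{+-}=\frac34N^2+\frac5{12}N+\frac56-y\Big(2N^2+\frac53N\Big)
-\frac{2y^2}3(4N^2+2N+1).
\end{equation}

\textit{Sector $(+,+)$.} Three fields survive,
\[
h_{ab}=2\phi\,g_{ab},\qquad h_{ij}=2\psi\,g_{ij},\qquad
h_{ai}=v^{-1}\na_a\na_iW .
\]
The leading part of $Q$ is diagonalized by the substitution
\begin{equation}
\psi=\eta-\frac{2(1-\ep)}{3-2\ep}\,\zeta,\qquad
\phi=\psi+\zeta-t\chi,\qquad W=\zeta+(2\tau+t')\chi .
\end{equation}
Its determinant is $2(1-\ep)$, up to sign, and the norm of $h_{ai}$ is
$\sqrt{u/v}\,|W|$. Hence $\cJ^2\propto\la^2\,tt'(1-\ep)^2$. The components
of $\rho/\la$ are
\begin{align*}
&\kappa_1=t'\phi,\qquad\kappa_2=\tau\psi,\qquad T=2t\psi+2\tau\phi+tW,
\qquad\sigma=0,\\
&A^2=\tfrac18tt'(2\psi+W)^2,\qquad B^2=\tfrac18(2\tau\phi+tW)^2,\qquad
F^2=\tfrac14tt'W^2,\\
&X=-\sqrt{t\tau}\,(\phi+2\ep\chi),\qquad X'=-\sqrt{t\tau}\,\psi .
\end{align*}
Substituting them, we find
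\begin{align}
\frac Q{\la^{N+2}}={}&\frac4x(3-2\ep)^2\eta^2
+\frac13\Big[4\ep\eta+\Big(2-3t+\frac{4\ep}{3-2\ep}\Big)\zeta+3tt'\chi\Big]^2
\nonumber\\
&+4w_1t\tau(\zeta-t'\chi)^2+w_4tt'W^2
+4y\psi\big[U(\psi+\zeta)+tt'Z\chi\big],
\end{align}
where
\begin{align*}
U&=2\ep(t-2\tau)+tt'(1-w_4)+4t\tau(1-w_1)=U_1\ep+U_2\ep^2+\dots,\\
U_1&=(4N+6)t-4,\qquad U_2=-8Nt-2N(N-1)t(1+3t),\\
Z&=2\ep+(2\tau+t')(1-w_4)-4\tau(1-w_1)=(4N+2)\ep+\dots
\end{align*}

The leading coefficients of $\eta^2$, $\zeta^2$ and $\chi^2$ are $36/x$,
$4/3$ and $4tt'$. Rescaling the fields by the square roots of these
numbers, we get $f=(1-\ep)^{-2}\det m$. Up to order $\ep^2$,
\begin{align}
m_{\eta\eta}&=1+\tfrac23(zU_1-2)\,\ep
+\big(\tfrac49+\tfrac4{27}x+\tfrac23zU_2\big)\ep^2,
\nonumber\\
m_{\zeta\zeta}&=1+\big[\tfrac43-(3N+\tfrac72)t-\tfrac23yU_1\big]\ep
+\big[\tfrac43\tau-(\tfrac34+\tfrac23y)U_2-\tfrac29yU_1\big]\ep^2,
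\nonumber\\
m_{\chi\chi}&=1-\big[\tfrac12(5+3\tau)+N(1+3\tau)\big]\ep
\nonumber\\
&\quad+\big\{1+4N+6N\tau+N(N-1)\big[\tfrac12t\tau+2(1+\tau)^2\big]\big\}\ep^2,
\\
m_{\zeta\chi}^2&=\tfrac1{12}t^2\big[1+6N+4y(2N+1)\big]^2\ep^2,
\nonumber\\
m_{\eta\zeta}^2&=\tfrac x{27}\big[(2-3t)\yb-2Nyt\big]^2\ep^2,\qquad
m_{\eta\chi}^2=\tfrac x9\,t^2(\yb+2Ny)^2\ep^2 .
\nonumber
\end{align}
To this order, $\ln\det m$ is the sum of the logarithms of the diagonal
elements minus the three squares. The contributions to $\int_0^1f_2\,dt$
are
\[
\begin{array}{l|l}
(1-\ep)^{-2}&1\\[2pt]
m_{\eta\eta}&-\frac49+\frac4{27}x-\frac z9(18N^2-10N+8)-\frac8{27}z^2(4N^2+3)\\[2pt]
m_{\zeta\zeta}&\frac5{72}+\frac34N(N-1)-\frac y9(6N^2+10N+6)-\frac8{27}y^2(4N^2+3)\\[2pt]
m_{\chi\chi}&\frac54N(N-5)-\frac{35}8\\[2pt]
m_{\zeta\chi}&-\frac1{36}\big[1+6N+4y(2N+1)\big]^2\\[2pt]
m_{\eta\zeta},\ m_{\eta\chi}&-\frac2{27}x-\frac89z(N+1)-\frac4{27}yz(8N^2+6N+3)
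\end{array}
\]

It remains to include the boundary terms. Here $l_0=2$ and
$f_1|_{t=0}=\frac83(y-z)-4N-2$. For $l=0$ the field $W$ is absent,
$\cJ^2\propto\la$, and $f^{[0]}$ is the $(\eta,\zeta)$ minor of $m$. For
$l=1$ the tensor $h_{ab}$ has no traceless part, and $\xi_a$ shifts
$(\phi,\psi,W)$ along $(-1,0,v)$. We use this shift to set $\chi=0$, which
gives $\cJ\propto1+v=\la-1$. So $f^{[1]}$ is the same minor multiplied by
$(1-\ep)^{-2}$. Therefore
\[
f_1^{[0]}=\tfrac83(y-z),\qquad f_1^{[1]}=\tfrac83(y-z)+2,
\]
and the boundary terms in (\ref{ruleIII}) add up to
$\frac{44}3N+\frac{40}3+\frac89(y-z)$. Altogether,
\begin{align}
r_{++}={}&N^2+\frac{22}3N+\frac{86}9+\frac{2x}{27}
-\frac y9(30N^2+26N)-\frac{4y^2}{27}(20N^2+12N+9)
\nonumber\\
&-\frac{2z}9(9N^2-N+12)-\frac{8z^2}{27}(4N^2+3)-\frac{4yz}{27}(8N^2+6N+3).
\end{align}

The sum of the four sectors is
\begin{align}
r_{\rm III}={}&\frac72N^2+\frac{55}3N+\frac{188}9+\frac{2x}{27}
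-\frac y9(39N^2+23N-12)-\frac{4y^2}{27}(38N^2+21N+18)
\nonumber\\
&-\frac{2z}9(9N^2-N+12)-\frac{8z^2}{27}(4N^2+3)-\frac{4yz}{27}(8N^2+6N+3).
\label{rIII}
\end{align}

\section{One-loop divergences and exact renormalization group}
\label{s5}

\subsection{The general result}

According to (\ref{table}), on an arbitrary background
\[
r=\frac{9r_{\rm III}-r_{\rm II}}{12}\,C^2
+\frac{r_{\rm I}-4r_{\rm II}}{24}\,E_4+\frac{r_{\rm II}}{36}\,R^2 .
\]
Inserting (\ref{bTV}), (\ref{rI}), (\ref{rII}) and (\ref{rIII}) into
(\ref{master}), we arrive at the main result. For all $N\ge2$,
\begin{align}
b_C={}&-\frac{21}8N^2-\frac{257}{60}N+\frac{119}{60}-\frac x{18}
+\frac y{36}(47N^2-N-96)+\frac{y^2}{108}(286N^2+312N+171)
\nonumber\\
&+\frac z{18}(11N^2+23N+18)+\frac{z^2}{27}(2N+3)^2
+\frac{yz}{27}(19N^2+18N+9),
\label{bC}\\[4pt]
b_E={}&-\frac{603N+784}{180}-\frac{5y}{18}(8N^2+20N+3)
-\frac{5y^2}{108}(32N^2+12N+9)
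\nonumber\\
&-\frac z9(4N^2+4N+9)-\frac{z^2}{27}(2N+3)^2-\frac{10}{27}N^2yz,
\label{bE}\\[4pt]
36\,b_R={}&9-2N+\frac{10y}3(7N^2+7N+6)+\frac{5y^2}9(34N^2-12N+9)
\nonumber\\
&+\frac{4z}3(8N^2-13N+9)+\frac{4z^2}9(20N^2-12N+9)+\frac{20}9N^2yz .
\label{bR}
\end{align}
For $N=1$ one has to add the contribution of (\ref{dr}),
\begin{equation}
(\delta b_C,\ \delta b_E,\ \delta b_R)
=-\Big(5+\frac x6\Big)\Big(1+\frac y3,\ \ \frac{2y}3,\ \ -\frac y9\Big).
\label{bN1}
\end{equation}

Let $\te_{0,C}$, $\te_{0,E}$ and $\te_{0,R}$ be the coefficients of $C^2$,
$E_4$ and $R^2$ in the Euclidean action. The parameters $x$ and $y$ are
not renormalized. Therefore, to all orders in the loop expansion,
\begin{equation}
\te_{0,i}(\mu)=\te_{0,i}(\mu_0)+\frac{b_i}{(4\pi)^2}\ln\frac\mu{\mu_0},
\qquad i=C,E,R .
\end{equation}

Two special cases deserve mention. The minimal model has $y=0$ and gives
(\ref{minimal}). The action $R_{\mu\nu}\De^NR^{\mu\nu}-\frac12R\De^NR$ has
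$y=-1$ and $x=-3$. For $N\ge2$ it gives
\begin{equation}
b_C=-\frac{31}{24}N^2-\frac{19}{20}N+\frac{409}{60},\quad
b_E=\frac23N^2+\frac{79}{60}N-\frac{407}{90},\quad
b_R=\frac{2N^2-42N+1}{36}.
\label{einstein}
\end{equation}
This action is the UV limit of the asymptotically monomial nonlocal model
of \cite{MR} without killers, which belongs to the class introduced in
\cite{Kuzmin,Tomboulis}.\footnote{To our recollection, Kuz'min
\cite{Kuzmin} also discusses the one-loop divergences of his nonlocal
model. We did not have access to that paper, and have not compared
(\ref{einstein}) with it.}

\subsection{Tests of the calculation}

None of the following facts was used in the derivation.

1. For $N=1$ and $y=0$, Eqs.~(\ref{bC})--(\ref{bN1}) give
\[
b=-\Big(\frac{2x}9+\frac{397}{40}\Big)C^2-\frac{1387}{180}E_4+\frac7{36}R^2 .
\]
All four numbers agree with the generalized Schwinger-DeWitt calculation
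of \cite{RMPS}, after the overall change of sign between Euclidean and
pseudo-Euclidean effective actions.

2. For $N=1$, $y=-1$ and $x=-3$ we get $b_C=63/40$ and $b_R=-19/12$. In
the notation of \cite{Anselmi},
$b=a_\gamma R_{\mu\nu}^2-\frac12(a_\gamma-a_\eta)R^2$ modulo $E_4$. Thus
\[
a_\gamma=2b_C=\frac{756}{240},\qquad
a_\eta=2b_R+\frac23b_C=-\frac{508}{240}.
\]
These are the values reported there for $\xi=\alpha_i=0$. Every monomial
in $y$ and $z$ of (\ref{bC}) and (\ref{bR}) enters this comparison.

3. The $z^2$ terms arise from two scalar propagators and two vertices
linear in curvature. No scalar can be built from one Weyl tensor and one
momentum. Hence, in the basis $(C^2,\bar R^2,R^2)$, the coefficient
$b_C+b_E$ of $C^2$ cannot contain $z^2$. The cancellation takes place for
every $N$, and it involves all three backgrounds.

4. For $y=0$ the $N^2$ terms can be found covariantly. Let $\Pi$ project
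onto the Weyl tensors which are purely electric with respect to the
momentum. The $N^2$ term in $\ln\det[\Pi(1-q\ep)^N\Pi]$ is
$\frac12N^2\ep^2\tr[\Pi q(1-\Pi)q]$. The off-diagonal block of $q$ is
$\pm2\mathcal B_{ij}L_iL_j$, where $\mathcal B$ is the magnetic part of the
background Weyl tensor and the $L_i$ are spin-2 generators. The trace of
its square is $84\,\mathcal B^2$, and $\langle\mathcal B^2\rangle=C^2/16$.
This gives $\frac{21}8N^2C^2$ in $r$, in agreement with (\ref{minimal}).

\section{Finite models of QG}
\label{s6}

In this section $N\ge3$, and we assume that $S_{low}$ has no terms with
$2N+2$ or $2N$ derivatives. The Einstein-Hilbert, cosmological and
four-derivative terms are allowed. By the power counting of Sec.~\ref{s2},
there are then no divergences with zero or two derivatives, and no overall
divergences beyond one loop. So (\ref{Gdiv}) is the complete divergence of
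the theory.

\subsection{Models quadratic in curvature}

In both (\ref{minimal}) and (\ref{einstein}), $36b_R$ is an odd integer.
Thus neither of these models is finite for any $N$. The situation changes
if $y$ is left free. We claim that for each $N\ge3$ the equations
\begin{equation}
b_C=b_R=0
\label{finite}
\end{equation}
have a real solution with $x<0$ and $y>0$.

The sign of $x$ matters. In the presence of the Einstein-Hilbert term, the
spin-2 and spin-0 propagators can both be free of tachyonic poles only if
$\te_C$ and $\te_R$ have opposite signs, as one can see from their form in
\cite{review}.

To prove the claim, take $y$ and $z$ as independent variables, so that
$x/18=z/(3y)$. Denote the right-hand side of (\ref{bR}) by $\mathcal F(y,z)$.
Then
\begin{align*}
9\mathcal F(y,-\tfrac12)&=-4(7N^2-12N-9)+10y(20N^2+21N+18)+5y^2(34N^2-12N+9),\\
9\mathcal F(0,-2)&=128N^2+102N+9 .
\end{align*}
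For $N\ge3$ we have $\mathcal F(0,-\frac12)<0<\mathcal F(0,-2)$. So the
convex function $\mathcal F(0,z)$ has a root $z_0\in(-2,-\frac12)$ and is
negative on $(z_0,-\frac12]$. On this interval the coefficients of $y$ and
$y^2$ in $\mathcal F$ are positive. Hence $\mathcal F=0$ has exactly one
positive root $y(z)$, which is continuous and tends to zero as $z\to z_0$.

Consider $b_C$ along this curve. As $z\to z_0$, the term $-z/(3y)$ tends
to $+\infty$ and the other terms remain bounded. At the other end, the
expression for $\mathcal F(y,-\frac12)$ is negative at $y=1/50$ and
positive at $y=1/7$. Thus $1/50<y(-\frac12)<1/7$. The second line of
(\ref{bC}) is negative at this point, and therefore
\begin{align*}
b_C&<-\frac{21}8N^2-\frac{257}{60}N+2+\frac{25}3+\frac{47N^2}{252}
+\frac{286N^2+312N+171}{5292}\\
&<-2N^2-4N+11<0 .
\end{align*}
By continuity, $b_C$ vanishes at an interior point of the curve. There
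$x=6z/y$ is finite and negative, which completes the proof.

At such a point the only counterterm, in any loop order, is the
topological invariant $\int_xE_4$. As an illustration, for ten derivatives
($N=3$) the conditions (\ref{finite}) read
\begin{align*}
3+300y+155y^2+56z+68z^2+20yz&=0,\\
-\frac{4139}{120}-\frac z{3y}+9y+\frac{409}{12}y^2+\frac{31}3z+3z^2
+\frac{26}3yz&=0 .
\end{align*}
Besides the solution constructed above, they have one on the branch $z>0$
of the first curve, where $b_C$ changes sign between $y=-1$ and $y=-1.1$.
It lies near $x=-6.9$, $y=-1.05$.

\subsection{Models with quartic terms}

To remove the topological divergence as well, we follow the idea of
\cite{MR} and add
\begin{equation}
S_K=\te_C\int_x\big\{\alpha_C\,C^2\De^{N-2}C^2
+\alpha_{\bar R}\,\bar R^2\De^{N-2}\bar R^2
+\alpha_R\,R^2\De^{N-2}R^2\big\}.
\end{equation}
For $N\ge3$, locally symmetric spaces remain solutions. The bilinear part
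of the first term is $4\alpha_C\la^{N-2}(C\!\cdot\!\delta C)^2$, and
similarly for the other two. These expressions are of second order in the
background curvature, so only their traces with the inverse of
(\ref{Qflat}) are needed.

The tensor modes span five of the ten components of $\delta C$ and five of
the nine components of $\delta\bar R$. For them,
$Q\simeq\la^N|\delta C|^2\simeq2\la^N|\delta\bar R|^2$. The scalar mode
spans one component of $\delta\bar R$, and has
$Q\simeq\la^N(\delta R)^2/x\simeq12\la^N|\delta\bar R|^2/x$. Averaging
over the directions, we get
\begin{equation}
r_K=2\alpha_C\,C^2+\frac{30+x}{27}\,\alpha_{\bar R}\,\bar R^2
+4x\,\alpha_R\,R^2 .
\end{equation}
The theory is finite if $r_K=b$. For any $y$ and any $x\ne0,-30$, this
means
\begin{equation}
\alpha_C=\frac{b_C+b_E}2,\qquad
\alpha_{\bar R}=-\frac{54\,b_E}{30+x},\qquad
\alpha_R=\frac{6b_R+b_E}{24x},
\label{alphas}
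\end{equation}
with the $b_i$ taken from (\ref{bC})--(\ref{bR}).

For example, $N=3$, $y=0$ and $x=-3$ give the action
\begin{align}
S=S_{EH}+\te_C\int_x\Big\{&C_{\mu\nu\alpha\beta}\De^3C^{\mu\nu\alpha\beta}
-\frac13R\De^3R-\frac{17543}{720}\,C^2\De\,C^2
\nonumber\\
&+\frac{2593}{90}\,\bar R^2\De\,\bar R^2
+\frac{2503}{12960}\,R^2\De\,R^2\Big\},
\end{align}
where $S_{EH}$ is the Einstein-Hilbert action with a cosmological term.
All beta functions of this theory vanish in every loop order, for
arbitrary values of $\te_C\neq0$ and of the Newton and cosmological
constants.

\section{Concluding discussion}
\label{s7}

We have found the four-derivative beta functions of the polynomial models
(\ref{action}) for any number of derivatives. Together with the results of
\cite{ALS,MRS}, they complete the exact renormalization group equations of
the models with $N\ge3$ whose action is at most quadratic in curvature.
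The six-derivative theory turns out to be exceptional: its beta functions
differ from the continuation of the general formula by the term
(\ref{bN1}).

The generalized Gauss-Bonnet term plays an essential role. It does not
affect the flat-space spectrum, but its coefficient, together with the
ratio $\te_C/\te_R$, provides enough freedom to cancel all the
non-topological divergences.

Let us state the limitations. General $O(R^3_{\dots})$ terms with $2N+4$
derivatives were not included. It is consistent to omit them, since they
are not generated as counterterms, but they would modify the beta
functions. Finiteness is meant in the perturbative sense, and it rests on
the general results quoted in Sec.~\ref{s2}. Finally, the finite models
still have massive ghost-like poles, real or complex. The conflict between
renormalizability and stability described in \cite{review} is therefore
not resolved here.

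\end{document}
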